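# A short proof of the magnetic Beals criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Beals criterion for magnetic Weyl operators, including the classical case, from one estimate valid for all bounded operators and two differentiation rules. The proof uses no frames, infinite matrices, regularization or pseudodifferential calculus.

## 1. The theorem

Let $BC^\infty$ denote the smooth functions that are bounded together with all their derivatives, so that $S^0_{0,0}(\mathbb R^{2d})=BC^\infty(\mathbb R^{2d})$. Let $d\ge1$, and let $A:\mathbb R^d\to\mathbb R^d$ be smooth, with each derivative polynomially bounded. Assume that
$$B_{jl}:=\partial_jA_l-\partial_lA_j\in BC^\infty(\mathbb R^d).$$
Let $X_j$ be multiplication by $x_j$, and put
$$\Pi_j=-i\partial_j-A_j,\qquad \varphi(x,y)=\int_0^1(x-y)\cdot A(y+r(x-y))\,dr .$$
Thus $\varphi(x,y)$ is the circulation of $A$ along the segment from $y$ to $x$.

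Let $\mathcal A$ be the set of continuous linear maps $T:\mathscr S(\mathbb R^d)\to\mathscr S'(\mathbb R^d)$ such that $T$ and all its iterated commutators with the $X_j$ and $\Pi_j$ extend to bounded operators on $L^2(\mathbb R^d)$. Write $M_k(T)$ for the largest operator norm among $T$ and its commutators of length at most $k$.

**Theorem.** *For every $T\in\mathcal A$ there is $a\in S^0_{0,0}(\mathbb R^{2d})$ such that, for all $\Psi,\Phi\in\mathscr S(\mathbb R^d)$,*
$$\langle\Psi,T\Phi\rangle=(2\pi)^{-d}\int\left(\iint e^{i\varphi(x,y)}e^{i\xi\cdot(x-y)}\,\overline{\Psi(x)}\,a\Big(\frac{x+y}2,\xi\Big)\Phi(y)\,dx\,dy\right)d\xi. \tag{1}$$
*Moreover, $\|\partial^\gamma a\|_\infty\le C_{\gamma,B}\,M_{|\gamma|+N_0}(T)$ for every $\gamma$, where $N_0$ depends only on $d$.*

This contains both theorems of Cornean, Helffer and Purice [6]. Their Theorem 1.1 is the case $A=0$. Their Theorem 1.2 is the case
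$$A_j(x)=-\sum_l\int_0^1 r\,x_l\,B_{jl}(rx)\,dr,$$
where $B$ is a given closed magnetic field with $BC^\infty$ components. All derivatives of this potential grow at most linearly, and closedness gives $\partial_jA_l-\partial_lA_j=\int_0^1\frac{d}{dr}\big(r^2B_{jl}(rx)\big)\,dr=B_{jl}(x)$.

## 2. Previous work and what is new

The non-magnetic criterion is due to Beals [1]. Proofs based on the Fourier transform and translation invariance appear in Bony [2] and Dimassi–Sjöstrand [3, Chapter 8]. The magnetic criterion is due to Iftimie, Măntoiu and Purice [5], who extended Bony's approach within the magnetic Weyl calculus. A much shorter proof, using a magnetic Gabor frame, was given in [6]. That method was extended in [7] to a matrix description of more general symbol classes. The frame proofs are the simplest earlier proofs I know. Apart from [6], I cite the literature from memory, and I could not search for more recent work.

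**The contribution here is the proof.** Its outline is borrowed from the non-magnetic arguments [2, 3]:

- The symbol of a bounded operator is a distribution of fixed order, uniformly over phase space.
- Derivatives of the symbol are symbols of commutators, so they have the same order.
- A distribution all of whose derivatives have the same order is smooth.

With a variable magnetic field, the second statement fails because correction terms appear. The new device is to allow an arbitrary coefficient $c(x,y)\in BC^\infty$ in front of the operator's kernel. The resulting symbols span a space closed under differentiation (Lemma 2). The coefficient costs nothing in the estimate, because it can be moved onto the test function (Lemma 3). In particular, we never have to prove that the correction terms define bounded operators.

Lemma 3 recentres the gauge using the flux through a triangle. This is a standard idea, used for example in [4] and [6].

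## 3. Proof

We write $(u,F)$ for the bilinear pairing of $\mathscr S'$ with $\mathscr S$, and use the norms
$$|F|_n=\max_{|\alpha|\le n}\,\sup_v\,(1+|v|)^n|\partial^\alpha F(v)|.$$

We first recall the standard fact that a bounded operator has a kernel controlled by its norm.

**Lemma 1.** *Each bounded operator $S$ on $L^2(\mathbb R^d)$ has a unique kernel $K_S\in\mathscr S'(\mathbb R^{2d})$ such that $(K_S,f\otimes g)=\int f\,Sg$ for $f,g\in\mathscr S$. There are $C$ and $n$, depending only on $d$, such that*
$$|(K_S,F)|\le C\|S\|\,|F|_n .$$

*Proof.* Put $w_p(x)=e^{ip\cdot x}(1+|x|^2)^{-d}$. Fourier inversion for the Schwartz function $F/(w_0\otimes w_0)$ gives
$$F=\iint\tilde F(p,q)\,w_p\otimes w_q\,dp\,dq,$$
where $F\mapsto\tilde F$ is continuous on $\mathscr S$. Define
$$(K_S,F)=\iint\tilde F(p,q)\Big(\int w_p\,Sw_q\Big)dp\,dq.$$
Its modulus is at most $\|w_0\|_{L^2}^2\|S\|\|\tilde F\|_{L^1}\le C\|S\||F|_n$. For $F=f\otimes g$, the expansion factors into $L^2$-convergent integrals representing $f$ and $g$, so the value is $\int f\,Sg$. Uniqueness holds because tensor products span a dense subspace of $\mathscr S(\mathbb R^{2d})$. ∎

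The Weyl transform
$$(\mathcal Wk)(t,\xi)=\int e^{-i\xi\cdot s}\,k(t+s/2,\,t-s/2)\,ds$$
is a linear change of variables followed by a partial Fourier transform. It is therefore defined on $\mathscr S'(\mathbb R^{2d})$, by
$$(\mathcal Wk,\chi)=(k,\chi^\sharp),\qquad \chi^\sharp(x,y)=\int e^{-i\xi\cdot(x-y)}\chi\Big(\frac{x+y}2,\xi\Big)d\xi,$$
and $\chi\mapsto\chi^\sharp$ is continuous on $\mathscr S$. Multiplication by $e^{\pm i\varphi}$ preserves $\mathscr S$ and $\mathscr S'$. So for bounded $S$ and $c\in BC^\infty(\mathbb R^{2d})$ we may define
$$\boxed{\ \sigma(c,S)=\mathcal W\big(c\,e^{-i\varphi}K_S\big)\in\mathscr S'(\mathbb R^{2d}).\ }$$
The required symbol will be $\sigma(1,T)$.

**Lemma 2 (differentiation rules).** *Put $\delta_j=\partial_{x_j}+\partial_{y_j}$ and $b_{jl}(x,y)=\int_0^1B_{jl}(y+r(x-y))\,dr$, so that $b_{jl}\in BC^\infty(\mathbb R^{2d})$. For $S\in\mathcal A$ and $c\in BC^\infty(\mathbb R^{2d})$,*
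$$\begin{aligned}
\partial_{\xi_j}\sigma(c,S)&=-i\,\sigma(c,[X_j,S]),\\
\partial_{t_j}\sigma(c,S)&=\sigma(\delta_jc,S)+i\,\sigma(c,[\Pi_j,S])-i\sum_l\sigma(c\,b_{jl},[X_l,S]).
\end{aligned}$$

*Proof.* We have $\partial_{\xi_j}\mathcal Wk=-i\mathcal W((x_j-y_j)k)$ and $\partial_{t_j}\mathcal Wk=\mathcal W(\delta_jk)$. Testing on tensor products gives
$$K_{[X_j,S]}=(x_j-y_j)K_S,\qquad iK_{[\Pi_j,S]}=\big(\delta_j-iA_j(x)+iA_j(y)\big)K_S.$$
The first rule follows. For the second, differentiate the definition of $\varphi$ and use $\partial_jA_l=\partial_lA_j+B_{jl}$:
$$\delta_j\varphi=\sum_l(x_l-y_l)\int_0^1(\partial_jA_l)(y+r(x-y))\,dr=A_j(x)-A_j(y)+\sum_l(x_l-y_l)\,b_{jl}.$$
Hence
$$\delta_j(e^{-i\varphi}K_S)=e^{-i\varphi}\Big(iK_{[\Pi_j,S]}-i\sum_lb_{jl}K_{[X_l,S]}\Big),$$
and the product rule finishes the proof. ∎

**Lemma 3 (fixed order).** *There is an integer $N$, depending only on $d$, such that for every bounded $S$ and every $c\in BC^\infty(\mathbb R^{2d})$,*
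$$\big|\big(\sigma(c,S)(\cdot+Z),\chi\big)\big|\le C_{c,B}\,\|S\|\,|\chi|_N\qquad\text{for all } Z\in\mathbb R^{2d},\ \chi\in\mathscr S(\mathbb R^{2d}).$$

*Proof.* Write $Z=(z,\eta)$. The circulation of $A$ around the triangle $z\to z+y\to z+x\to z$ is
$$\theta_z(x,y)=\varphi(y+z,z)+\varphi(x+z,y+z)-\varphi(x+z,z). \tag{2}$$
By Stokes' theorem,
$$\theta_z(x,y)=\sum_{j,l}y_jx_l\iint_{r,r'\ge0,\ r+r'\le1}B_{jl}(z+ry+r'x)\,dr\,dr'.$$
So every derivative of the real function $\theta_z$ is $O((1+|x|+|y|)^2)$, uniformly in $z$. Set
$$m_z(x,y)=c(x+z,y+z)\,e^{-i\theta_z(x,y)},$$
and let $n$ be as in Lemma 1. The derivatives of $m_z$ of order at most $n$ are $O((1+|x|+|y|)^{2n})$, uniformly in $z$. Therefore
$$|m_z\chi^\sharp|_n\le C_{c,B}\,|\chi^\sharp|_{3n}\le C'_{c,B}\,|\chi|_N. \tag{3}$$
Here $N$ comes from the continuity of $\chi\mapsto\chi^\sharp$, so it depends only on $d$.

Now put $h(x)=\eta\cdot x+\varphi(x+z,z)$ and $(Uf)(x)=e^{-ih(x)}f(x+z)$. The operator $U$ is unitary and maps $\mathscr S$ onto itself, and
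$$K_{USU^*}(x,y)=e^{-ih(x)+ih(y)}K_S(x+z,y+z).$$
Replacing $\mathcal Wk$ by $(\mathcal Wk)(\cdot+Z)$ amounts to replacing $k$ by $e^{-i\eta\cdot(x-y)}k(x+z,y+z)$. For $k=c\,e^{-i\varphi}K_S$, identity (2) shows that the result is $m_zK_{USU^*}$. Thus
$$\big(\sigma(c,S)(\cdot+Z),\chi\big)=\big(K_{USU^*},\,m_z\chi^\sharp\big).$$
Since $\|USU^*\|=\|S\|$, the claim follows from Lemma 1 and (3). ∎

**Proof of the theorem.** Let $a=\sigma(1,T)$ and $a_Z=a(\cdot+Z)$. The class $\mathcal A$ is stable under commutation with $X_j$ and $\Pi_j$. By Lemma 2 and induction, $\partial^\beta a$ is a finite sum of terms $\sigma(c,S)$, where $c\in BC^\infty$ does not depend on $T$, and $S$ is $T$ or one of its commutators of length at most $|\beta|$. Lemma 3 gives
$$|(\partial^\beta a_Z,\chi)|\le C_\beta\, M_{|\beta|}(T)\,|\chi|_N, \tag{4}$$
uniformly in $Z$ and **with the same $N$ for every $\beta$**.

Fix $\rho\in C_c^\infty(\mathbb R^{2d})$ equal to $1$ near $0$, and put $e_\zeta(v)=e^{-i\zeta\cdot v}$. By Leibniz' rule, the Fourier transform of the compactly supported distribution $\rho a_Z$ satisfies
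$$(i\zeta)^\alpha\,\widehat{\rho a_Z}(\zeta)=\sum_{\beta\le\alpha}\binom\alpha\beta\big(\partial^\beta a_Z,\ e_\zeta\,\partial^{\alpha-\beta}\rho\big).$$
We have $|e_\zeta\,\partial^{\alpha-\beta}\rho|_N\le C_\alpha(1+|\zeta|)^N$. Applying (4) for all $|\alpha|\le k$, we obtain
$$|\widehat{\rho a_Z}(\zeta)|\le C_k\,M_k(T)\,(1+|\zeta|)^{N-k}\qquad\text{for every }k,$$
uniformly in $Z$. By Fourier inversion $\rho a_Z$ is smooth, so $a$ is smooth near $Z$. Taking $k=|\gamma|+N+2d+1$ gives
$$|\partial^\gamma a(Z)|=|\partial^\gamma(\rho a_Z)(0)|\le C_{\gamma,B}\,M_{|\gamma|+N+2d+1}(T).$$
As $Z$ is arbitrary, $a\in S^0_{0,0}(\mathbb R^{2d})$, with the stated bounds.

It remains to read off (1). Put
$$F=e^{i\varphi}\,(\overline\Psi\otimes\Phi),\qquad \chi(t,\xi)=(2\pi)^{-d}\int e^{i\xi\cdot s}F(t+s/2,\,t-s/2)\,ds.$$
Both are Schwartz functions, and $\chi^\sharp=F$ by Fourier inversion. Hence
$$\langle\Psi,T\Phi\rangle=(e^{-i\varphi}K_T,F)=(a,\chi)=\int\Big(\int a(t,\xi)\chi(t,\xi)\,dt\Big)d\xi.$$
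For fixed $\xi$, insert the definition of $\chi$. The integral in $(t,s)$ converges absolutely, and the measure-preserving substitution $x=t+s/2$, $y=t-s/2$ gives (1). ∎

## 4. Comparison with the frame proof

The frame proof [6] decomposes $T$ into a matrix and then rebuilds the symbol from that matrix. Here the symbol exists as a distribution from the start, so neither operation is needed.

| Step in [6] | Here |
|---|---|
| Construct a magnetic tight frame and prove its expansion formula | The standard, non-magnetic kernel bound (Lemma 1) |
| Prove decay of all orders, in two directions, for a four-index matrix | Two first-order identities (Lemma 2) |
| Regularize the kernel series and prove off-diagonal decay | Not needed |
| Estimate all derivatives of oscillatory integrals with two flux factors, then sum a fourfold series | One estimate of fixed order with one flux factor (Lemma 3), then Fourier inversion |
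| Remove the regularization in the symbol and in the quantization formula | Not needed |

Unlike [5], the proof uses no magnetic Moyal product. It also does not invoke the classical Beals criterion or the Calderón–Vaillancourt theorem. Its only inputs are Stokes' theorem on a triangle and basic facts about tempered distributions and the Fourier transform. The references below are for credit only.
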